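\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Tractable Complexity Profiles with Dependencies of All Orders and a Law of Requisite Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity profile describes a system by the information it contains at each scale. The pairwise profile of Bar-Yam, Harmon and Bar-Yam takes polynomial time and satisfies superposition, a sum rule and monotonicity. However, it misses dependencies that are invisible in pairs, and it violates the multi-scale law of requisite variety. The profiles later found to obey that law depend on a choice of partitions. We construct two profiles that require no such choice, keep all three properties, equal the entropy at scale one, and detect dependencies of every order. The sampled profile obeys the law at every scale and can be estimated to fixed accuracy in nearly linear time. It rounds the rectangular profile of a coherent system, but it is optimal in a natural axiomatic class, which we determine completely. The cluster profile keeps the rectangle, obeys the law in integrated form, and is exactly computable in polynomial time. Finally, we prove that a choice is unavoidable: given superposition and the sum rule, no function of the joint entropies can both obey the law and reproduce the rectangle, even asymptotically.
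\end{abstract}
\maketitle

The entropy of a system measures how much information describes it, but not how that information is shared among its parts. The complexity profile supplies this by giving, for each $k$, the information shared by at least $k$ components \cite{original,Allen}. One of its main uses is to compare a system with its environment. Ashby's law of requisite variety says that an effective system has at least the complexity of the environment it responds to \cite{Ashby}, and the multi-scale form of the law asks for this at every scale \cite{variety,SB}. The original profile involves the entropies of all subsets of components, can be negative, and does not obey this law.

Later work has addressed these difficulties separately. Bar-Yam, Harmon and Bar-Yam \cite{pairwise} obtained a polynomial time profile with superposition, a sum rule and monotonicity, by discarding everything except the pairwise couplings. The marginal utility of information of Allen, Stacey and Bar-Yam \cite{Allen} is non-negative and sees higher-order dependencies, but it is defined by a linear program of exponential size. Siegenfeld and Bar-Yam \cite{SB} gave the first profiles that obey the multi-scale law. They split the system one part at a time and record the mutual information across each split. The result depends on the splits, which must correspond in the system and the environment, and it need not be additive or monotonic. For example, two independent pairs of identical bits have profile $(2,2,0,0)$ or $(2,0,1,1)$ according to the first split.

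In this work we construct a ``sampled profile'' which (a) depends on no partition or labeling, (b) satisfies superposition, the sum rule and monotonicity, (c) equals the entropy at scale one, (d) obeys the multi-scale law of requisite variety, (e) retains all the information in the original profile, and (f) can be estimated in nearly linear time. To our knowledge no earlier profile combines (a), (b) and (d). Its cost is that the sharp cutoff in the profile of a coherent system becomes a gradual one, extending beyond the size of the system. We prove that some such distortion is necessary for any profile computed from joint entropies that satisfies (b) and (d). For applications that need the sharp cutoff we give a ``cluster profile.'' It has the three properties and both limiting cases established for the pairwise profile, and in addition it satisfies (c), detects every dependency, and obeys an integrated form of (d).

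Several ingredients are known. Entropies of random subsets underlie neural complexity \cite{TSE,Ay} and recent work on masked diffusion \cite{Wainwright}. Buzzi and Zambotti \cite{BZ} classified additive averages of mutual information by measures on the unit interval, and suggested averaging over random partitions. The dual total correlation \cite{Han} is known to be monotone under local operations \cite{CMS}. Alhejji and Smith \cite{AS} used secret sharing to find all symmetric linear entropy formulas with that property for a fixed number of parties. Our classification combines the ideas of Refs.\ \cite{BZ,AS} with the sum rule. The clusters we use, and the algorithm that finds them, are those of Chan et al.\ \cite{Chan} and Narayanan \cite{Narayanan}.

Section \ref{derivation} defines the two profiles, and Section \ref{limiting} evaluates them in limiting cases. Section \ref{properties} proves their properties. Section \ref{generality} shows that every profile satisfying a short list of axioms is a blurred form of the sampled profile. Section \ref{differences} compares the formulations and proves the impossibility result. Section \ref{time} gives the algorithms.

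\section{Derivation}\label{derivation}

A system $X$ consists of random variables $X_i$, indexed by $i\in[m]=\{1,\dots,m\}$, each with finitely many states. They need not have equal entropies. We write $h(S)=H(X_S)$ for the entropy in bits of a subset $S$, and
\begin{equation}
H=h([m]),\qquad \sigma=\sum_{i=1}^m H(X_i),\qquad x^+=\max(x,0).
\end{equation}
A subscript identifies the system when needed.

A \emph{crystal} of entropy $w$ on a nonempty set $G$ is a system whose components in $G$ all equal one variable of entropy $w$, any others being constant. Its entropy function is $w\chi_G$, where $\chi_G(S)$ is $1$ if $S$ meets $G$ and $0$ otherwise. By inclusion-exclusion, the $\chi_G$ form a basis of the set functions that vanish on the empty set. The original profile $C^{\rm o}$ is defined from the coefficients, possibly negative, of $h$ in this basis \cite{original,Allen}:
\begin{equation}\label{basis}
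h=\sum_G w_G\chi_G,\qquad C^{\rm o}(k)=\sum_{|G|\ge k}w_G .
\end{equation}
Apart from $C^{\rm o}$, a \emph{profile} will mean a rule assigning to each system non-negative numbers $Q(k)$, $k=1,2,\dots$. It is \emph{entropy-based} if it depends on the system only through $h$. All of the formulations discussed above depend only on $h$.

\subsection{Sampled Profile}

Divide the components at random into $k$ groups and describe each group separately. A bit held by one component is described once, while a bit held by very many is described $k$ times. The extra description needed for the $k$th group therefore measures information at scales of about $k$ and above.

Explicitly, let $S_p$ be the random subset that contains each component independently with probability $p$, and let $\phi(p)=\E\,h(S_p)$. We define the sampled profile by
\begin{equation}\label{sampled}
C(k)=F(k)-F(k-1),\qquad
F(t)=\begin{cases} tH & 0\le t\le 1\\ t\,\phi(1/t) & t\ge 1.\end{cases}
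\end{equation}
For a positive integer $k$, $F(k)$ is the mean total entropy of the $k$ groups. In particular $C(1)=H$.

Two other expressions will be useful. First, $C(k)=\int_{k-1}^k c(t)\,dt$, where $c=F'$. For $t=1/p>1$ we have $c(t)=\phi(p)-p\phi'(p)$. Differentiating with respect to each inclusion probability gives $p\phi'(p)=\E\sum_{i\in S_p}[h(S_p)-h(S_p\setminus i)]$. Hence
\begin{equation}\label{density}
c(t)=\begin{cases} H & t<1\\ \E\,B(S_{1/t}) & t>1,\end{cases}
\end{equation}
where $B$ is the dual total correlation \cite{Han},
\begin{equation}\label{dtc}
B(S)=h(S)-\sum_{i\in S}H(X_i\mid X_{S\setminus i})=\sum_{i\in S}h(S\setminus i)-(|S|-1)\,h(S).
\end{equation}
Second, the chain rule gives $h(S)=\sum_{i\in S}H(X_i\mid X_{S\cap[i-1]})$, and the event $i\in S_p$ is independent of $S_p\cap[i-1]$. Thus for $t\ge1$,
\begin{equation}\label{chain}
\sigma-F(t)=\sum_{i=1}^m \E\, I\big(X_i;X_{S_{1/t}\cap[i-1]}\big),
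\end{equation}
where $I$ is the mutual information and the expectation is over the subset.

\subsection{Cluster Profile}

The pairwise profile groups variables by a threshold on the coupling of pairs. We instead place the threshold on the multivariate mutual information \cite{Chan} of a set $A$ with $|A|\ge2$,
\begin{equation}\label{mmi}
M(A)=\min_P\frac{1}{|P|-1}\Big[\sum_{A'\in P}h(A')-h(A)\Big]\ \ge 0,
\end{equation}
where $P$ runs over partitions of $A$ into at least two parts. A \emph{cluster at level} $\gamma$ is a maximal set $A$ with $M(A)>\gamma$. We define the cluster profile by $C^\sharp(1)=H$ and
\begin{equation}\label{cluster}
C^\sharp(k)=\int_0^\infty \big|\{\text{clusters $A$ at level $\gamma$ with } |A|\ge k\}\big|\,d\gamma,\qquad k\ge2 .
\end{equation}

We use the following published result (Ref.\ \cite{Narayanan}; Corollary 2 and Algorithm 3 of Ref.\ \cite{Chan}). Among the partitions of $[m]$ that attain
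\begin{equation}\label{dilworth}
g(\gamma)=\min_P\sum_{A\in P}\big[h(A)-\gamma\big]
\end{equation}
there is a finest one, $P_\gamma$. Its parts of size at least two are exactly the clusters at level $\gamma$, so these clusters are disjoint. The partition $P_\gamma$ becomes finer as $\gamma$ increases. The whole sequence of partitions, with the levels at which it changes, can be found by $\mathcal O(m^2)$ minimizations of submodular functions.

\section{Limiting Cases}\label{limiting}

\subsection{Ideal Gas (independent variables)}

For independent components the right side of Eq.\ (\ref{chain}) vanishes, and there are no clusters at any level $\gamma\ge0$. Both profiles equal $\sigma$ at $k=1$ and zero for $k>1$, as the original profile does.

\subsection{Crystal (coupled variables)}\label{crystal}

For a crystal of $n$ components and entropy $w$, the original profile is the rectangle of height $w$ on $1\le k\le n$. Every subset of the crystal with at least two members has $M=w$, so $C^\sharp$ is the same rectangle.

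For the sampled profile, $B(S)$ is $w$ if $S$ contains at least two members of the crystal, and zero otherwise. Thus for $t>1$,
\begin{equation}\label{crystalF}
F(t)=wt\big[1-(1-1/t)^n\big],\qquad c(t)=w\,\beta_n(1/t),
\end{equation}
where
\begin{equation}\label{beta}
\beta_n(p)=\sum_{j=1}^{n-1}j\,p^2(1-p)^{j-1}
\end{equation}
is the probability of at least two successes in $n$ trials. The profile is close to $w$ for $k\ll n$ and, when $n\ge2$, decays as $k^{-2}$ for $k\gg n$.

To measure the rounding, we define the \emph{displaced fraction} of a crystal under any profile $Q$ as
\begin{equation}\label{displaced}
\frac{1}{nw}\sum_{k=1}^n\big(w-Q(k)\big)^+ .
\end{equation}
For the sampled profile it is $1-F(n)/(nw)=(1-1/n)^n<1/e$.

\subsection{Hierarchy (nested crystals)}

Let each set $G$ of a family hold an independent variable of entropy $w_G$, where any two of the sets are nested or disjoint. Then $C^\sharp=C^{\rm o}$.

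\emph{Proof:} Each $G\supseteq A$ contributes $w_G(|P|-1)$ to the bracket in Eq.\ (\ref{mmi}), and the other sets contribute non-negative amounts. These amounts vanish when $P$ consists of the maximal nonempty intersections $G\cap A\ne A$ together with the remaining singletons. Therefore $M(A)=\sum_{G\supseteq A}w_G$. If this is positive, it is unchanged when $A$ is enlarged to the smallest $G$ containing it, so every cluster belongs to the family. A member $G$ with $|G|\ge2$ is a cluster exactly when $M(G)-w_G\le\gamma<M(G)$, an interval of length $w_G$. Eq.\ (\ref{cluster}) then reduces to Eq.\ (\ref{basis}).

\section{Properties}\label{properties}

We prove the three properties of the pairwise profile for both new profiles, and then turn to requisite variety. Both are unchanged by relabeling the components, by their definitions.

\subsection{Superposition}

If $X$ and $Y$ are independent systems with disjoint sets of components, the combined system has profiles $C_X+C_Y$ and $C^\sharp_X+C^\sharp_Y$. The sampled profile also satisfies \emph{strong superposition}: it is additive even when the independent systems share components, a shared component taking the value $(X_i,Y_i)$. The original profile has this stronger property too.

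\emph{Proof:} In either situation the combined entropy function is $h_X+h_Y$, where each system is extended by constant components. Constant components do not affect $F$, which is linear in $h$. Hence $F$, $c$ and $C$ are additive. For the cluster profile, a set $A$ meeting both of two disjoint independent systems has $M(A)=0$, as we see by splitting it between them. The clusters of the combined system are therefore those of $X$ together with those of $Y$. Finally, $H$ is additive.

\subsection{Sum Rule}

The area under either profile is $\sigma$, whatever the dependencies. The area beyond scale one is thus $\sigma-H$, which vanishes only when all the components are independent.

\emph{Proof:} The first $k$ values of $C$ sum to $F(k)$. As $k\to\infty$, the set $S_{1/k}$ is empty with probability tending to one, so $F(k)\to\sigma$ by Eq.\ (\ref{chain}).

The function $g$ of Eq.\ (\ref{dilworth}) is continuous and piecewise linear, with slope $-|P_\gamma|$. Subadditivity of entropy gives $g(0)=H$, and for large $\gamma$ we have $g(\gamma)=\sigma-m\gamma$. Therefore
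\begin{equation}\label{clustersum}
\sum_{k\ge2}C^\sharp(k)=\int_0^\infty\sum_{A\in P_\gamma}(|A|-1)\,d\gamma=\int_0^\infty\big[m+g'(\gamma)\big]\,d\gamma=\sigma-H .
\end{equation}

\subsection{Monotonicity}

The functions $c$, $C$ and $C^\sharp$ are non-negative and non-increasing.

\emph{Proof:} For $j\notin S$, Eq.\ (\ref{dtc}) gives
\begin{equation}
B(S\cup j)-B(S)=\sum_{i\in S}I(X_i;X_j\mid X_{S\setminus i})\ge0 .
\end{equation}
Also $B(\emptyset)=0$ and $B(S)\le h(S)\le H$. Realize the random subsets as $S_p=\{j: u_j\le p\}$, with independent uniform $u_j\in(0,1)$. Then $B(S_{1/t})$ lies in $[0,H]$ and is non-increasing in $t$. The claim for $c$, and hence for $C$, follows from Eq.\ (\ref{density}).

For $C^\sharp$, only the inequality $C^\sharp(2)\le H$ is not immediate. If $i\in A$, then $M(A)\le I(X_i;X_{A\setminus i})\le H(X_i)$. Component $i$ therefore belongs to a cluster only at levels below $H(X_i)$, and
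\begin{equation}
C^\sharp(2)+\sum_{k\ge2}C^\sharp(k)=\int_0^\infty\sum_{\text{clusters }A}|A|\;d\gamma\le\sigma .
\end{equation}
Subtracting Eq.\ (\ref{clustersum}) gives $C^\sharp(2)\le H$.

\subsection{Requisite Variety}\label{law}

Following Ref.\ \cite{SB}, a system $X$ \emph{matches} an environment $Y$ if $H(Y_i\mid X_i)=0$ for each $i$. A profile $Q$ \emph{obeys the law} if matching implies $Q_X(k)\ge Q_Y(k)$ for every $k$. We show that matching implies
\begin{equation}\label{laweq}
c_X(t)\ge c_Y(t),\qquad C_X(k)\ge C_Y(k),\qquad \sum_{j\ge k}C^\sharp_X(j)\ge\sum_{j\ge k}C^\sharp_Y(j)
\end{equation}
for all $t$ and $k$.

\emph{Proof:} We can pass from $X$ to $Y$ one component at a time, so suppose they differ only in component $j$. Then $h_X(S)-h_Y(S)$ equals $H(X_j\mid Y_S)$ if $j\in S$, and zero otherwise. In particular $H_X\ge H_Y$. If $j\notin S$ then $B_X(S)=B_Y(S)$. If $j\in S$, Eq.\ (\ref{dtc}) gives
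\begin{equation}
B_X(S)-B_Y(S)=\sum_{i\in S\setminus j}\big[H(X_j\mid Y_{S\setminus i})-H(X_j\mid Y_S)\big]\ge0 .
\end{equation}
The first two inequalities now follow from Eq.\ (\ref{density}).

The bracket in Eq.\ (\ref{mmi}) is the relative entropy between the joint distribution of the parts and the product of their distributions. By data processing, $M_X\ge M_Y$. Each cluster of $Y$ thus lies inside a cluster of $X$ at the same level. For $k\ge2$,
\begin{equation}
\sum_{j\ge k}C^\sharp(j)=\int_0^\infty\sum_{\text{clusters }A}(|A|-k+1)^+\,d\gamma .
\end{equation}
The integrand cannot decrease when disjoint clusters are merged, enlarged or added. For $k=1$ the third inequality reads $\sigma_X\ge\sigma_Y$, which completes the proof.

The sampled profile also bounds how badly a match must fail. For any jointly distributed $X$ and $Y$ with the same number of components,
\begin{equation}\label{mismatch}
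\sum_i H(Y_i\mid X_i)\ \ge\ \sum_k\big(C_Y(k)-C_X(k)\big)^+ .
\end{equation}
Indeed, the system $Z_i=(X_i,Y_i)$ matches both, so the right side is at most $\sum_k[C_Z(k)-C_X(k)]=\sigma_Z-\sigma_X$, which is the left side. The right side is computed from the two systems separately, and the bound holds however their components are paired.

\section{Generality of the Sampled Profile}\label{generality}

Random sampling may appear to be one choice among many. We now show that it is dictated by the properties. Call a profile \emph{admissible} if it is entropy-based, is unchanged by relabeling, and satisfies strong superposition, the sum rule and the law. We do not assume linearity or continuity.

\emph{A profile $Q$ is admissible if and only if there are measurable functions $\kappa_k(t)\ge0$, independent of the system and satisfying $\sum_k\kappa_k(t)=1$, such that for all $X$}
\begin{equation}\label{kernel}
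Q_X(k)=\int_0^\infty\kappa_k(t)\,c_X(t)\,dt .
\end{equation}

\emph{Proof:} Every profile of this form is admissible by Section \ref{properties}. We prove the converse in three steps.

First we show that $Q$ is linear in $h$. A constant component has zero profile by the sum rule, so by superposition it can be added or removed freely. The value $Q(k)$ for a crystal therefore depends only on its size $n$ and entropy $w$. It is a non-negative additive function of $w\ge0$, and so equals $w\,a_k(n)$ for some constant $a_k(n)\ge 0$. Set $a_k(0)=0$. For any system, Eq.\ (\ref{basis}) can be written
\begin{equation}
h+\sum_G(-w_G)^+\chi_G=\sum_G w_G^+\,\chi_G .
\end{equation}
Each side is the entropy function of a combination of independent systems. The two combinations have the same profile, so
\begin{equation}
Q_X(k)=\sum_G w_G\,a_k(|G|)\equiv\ell_k(h),
\end{equation}
and $\ell_k$ is a linear functional on set functions that vanish on the empty set.

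Second we apply the law. Define a linear functional $\Lambda_k$ on polynomials in $p$ by
\begin{equation}
\Lambda_k\big[(1-p)^j\big]=a_k(j+1)-a_k(j),\qquad j\ge0 .
\end{equation}
Take components $0,1,\dots,n$. For a function $\delta$ on subsets of $[n]$, let $\hat\delta(S)$ be $\delta(S\setminus0)$ if $0\in S$, and zero otherwise. With $S_p$ a random subset of $[n]$,
\begin{equation}\label{transfer}
\ell_k(\hat\delta)=\Lambda_k\big[\E\,\delta(S_p)\big].
\end{equation}
It suffices to check this on the basis $\delta=1-\chi_G$, for $G\subseteq[n]$ with $\chi_\emptyset=0$. There $\hat\delta=\chi_{G\cup0}-\chi_G$ and $\E\,\delta(S_p)=(1-p)^{|G|}$, so the two sides agree.

For $0\le d<n$, let $X_0,\dots,X_n$ be the values at distinct points of a uniformly random polynomial of degree at most $d$, over a field with $q>n$ elements \cite{Shamir}. Then $h_X(S)=\min(|S|,d+1)\log q$. Let $Y$ be obtained by making $X_0$ constant. Then $X$ matches $Y$, and $h_X-h_Y=\hat\delta\log q$, where $\delta(T)$ is the indicator of $|T|\le d$. For this $\delta$, the integral formula for the binomial distribution gives
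\begin{equation}
\E\,\delta(S_p)=n\binom{n-1}{d}\int_p^1x^d(1-x)^{n-1-d}\,dx .
\end{equation}
By the law and Eq.\ (\ref{transfer}), the functional $f\mapsto\Lambda_k[\int_p^1f(x)\,dx]$ is non-negative on $x^d(1-x)^s$ for all integers $d,s\ge0$. Hausdorff's moment theorem \cite{Feller} states that such a functional on polynomials is integration against a unique finite positive measure on $[0,1]$. Call this measure $\mu_k$. Taking $f(x)=j(1-x)^{j-1}$ gives
\begin{equation}\label{moments}
a_k(j+1)-a_k(j)=\int j(1-x)^{j-1}\,d\mu_k(x),\qquad j\ge1 .
\end{equation}

Third we apply the sum rule, $\sum_k a_k(n)=n$. By Eq.\ (\ref{moments}), the measure $\sum_k\mu_k$ integrates $(1-x)^{j-1}$ to $1/j$ for every $j\ge1$, so it is Lebesgue measure. The $\mu_k$ therefore have densities $\rho_k\ge0$ with $\sum_k\rho_k=1$. Summing Eq.\ (\ref{moments}) over $j<n$ and using Eq.\ (\ref{beta}),
\begin{equation}
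a_k(n)=a_k(1)+\int_0^1\beta_n(x)\rho_k(x)\,\frac{dx}{x^2}
=a_k(1)+\int_1^\infty\beta_n(1/t)\,\rho_k(1/t)\,dt .
\end{equation}
Put $\kappa_k(t)=a_k(1)$ for $t\le1$ and $\kappa_k(t)=\rho_k(1/t)$ for $t>1$. By Eq.\ (\ref{crystalF}), this proves Eq.\ (\ref{kernel}) for crystals. Both sides are linear in $h$, so it holds for all systems.

It follows that whenever some admissible profile reveals a mismatch between two systems, $c$ reveals it as well. The discrete profile $C$ is singled out by an extremal property.

\emph{Let $Q$ be admissible and never exceed the entropy of the system, as is the case if $Q$ is monotonic with $Q(1)=H$. Then for every system and every $k$,}
\begin{equation}\label{optimal}
\sum_{j\le k}Q(j)\le\sum_{j\le k}C(j).
\end{equation}
\emph{In particular, the displaced fraction $(1-1/n)^n$ of the sampled profile is the least possible among such profiles, for every $n$.}

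\emph{Proof:} For a crystal of one bit, $c(t)$ increases to $1$ as $n\to\infty$. Since $Q(j)\le1$, monotone convergence gives $\int\kappa_j\,dt\le1$. The function $\bar\kappa=\sum_{j\le k}\kappa_j$ thus takes values in $[0,1]$ and has integral at most $k$. For any system, $c$ is non-negative and non-increasing, so $\int\bar\kappa\,c\,dt\le\int_0^kc\,dt$. This is Eq.\ (\ref{optimal}). The last statement is the case $k=n$ for a crystal.

\section{Differences between the Complexity Profiles}\label{differences}

\subsection{Higher-order Dependencies}

Eq.\ (\ref{crystalF}) can be written $F(t)=w\sum_{j=1}^n(1-1/t)^{j-1}$. By linearity, every system satisfies
\begin{equation}\label{generating}
F(t)=\sum_{j=1}^mC^{\rm o}(j)\,(1-1/t)^{j-1},\qquad t\ge1 .
\end{equation}
A polynomial of degree less than $m$ is fixed by $m$ values, so $C(1),\dots,C(m)$ determine $C^{\rm o}$. Two systems therefore have the same sampled profile if and only if they have the same original profile. This concerns exact values; we do not claim that the inversion is numerically stable.

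Consider the parity system $(a,b,a\oplus b)$, where $a$ and $b$ are independent fair bits. Its pairwise profile is $(3,0,0)$, that of three independent bits \cite{pairwise}. This exceeds the entropy at scale one. It also violates the law, because the parity system is matched by the crystal in which each component is $(a,b)$. Here $F(t)=3-t^{-2}$ for $t\ge1$, and the only cluster is the whole system, with $M=1/2$. Thus
\begin{equation}
C^{\rm o}=(2,\,2,\,-1),\qquad C=\big(2,\,\tfrac34,\,\tfrac5{36},\dots\big),\qquad C^\sharp=\big(2,\,\tfrac12,\,\tfrac12\big).
\end{equation}

\subsection{Requisite Variety Excludes Sharp Crystals}\label{nogo}

One might hope to combine the law with the exact crystals of the cluster profile. Section \ref{generality} does not exclude this, since nonlinear constructions such as the pairwise and cluster profiles need not satisfy strong superposition. The following result does. It assumes neither symmetry, nor monotonicity, nor any limit on computation.

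\emph{Let $Q$ be an entropy-based profile satisfying the sum rule, the law, and superposition for disjoint independent systems. Then for every $r\ge1$, some crystal of $2r$, $3r$ or $4r$ components has displaced fraction at least $1/97$.}

\emph{Proof:} Take four blocks of $r$ components. In all the systems we use, the components within a block are identical. We write $[134]$ for a fair bit held by blocks 1, 3 and 4, and so on. Sums and multiples denote independent bits, so that $2[123]$ is a crystal of two bits. Divide the area under the profile into three ranges of scale:
\begin{equation}
\alpha_2=\frac1r\sum_{k\le2r}Q(k),\qquad \alpha_3=\frac1r\sum_{2r<k\le3r}Q(k),\qquad \alpha_4=\frac1r\sum_{k>3r}Q(k).
\end{equation}
Each of these obeys the law, and their total is the sum of the four block entropies.

Let $\eta$ be the largest displaced fraction among crystals of one to five fair bits on two, three or four blocks. By the sum rule, the area that the profile of a crystal has in excess of its rectangle equals the area it lacks. For such a crystal with $w$ bits on $s$ blocks, each $\alpha_j$ is therefore within $sw\eta$ of its value for the rectangle. Constant components have no effect, as in Section \ref{generality}. We need two observations.

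(i) Let $R$ be a sum of $w\le4$ bits, each held by at least three blocks, and let $ij$ be a pair of blocks. The crystal $w[1234]$ matches $R$, so $\alpha_2(R)\le2w+4w\eta$. Any three blocks include either the pair $ij$ or the complementary pair. Hence $R$ matches a combination of independent crystals on these two disjoint pairs, with $w$ bits in all. The same holds for $R+[ij]$, with $w+1$ bits. By superposition,
\begin{equation}\label{alpha2}
\alpha_2(R)\ge2w(1-\eta),\qquad \alpha_2(R+[ij])\ge2(w+1)(1-\eta).
\end{equation}
Adding $[ij]$ thus raises $\alpha_2$ by at least $2-(6w+2)\eta$. It raises the total by exactly $2$, and lowers neither $\alpha_3$ nor $\alpha_4$. Consequently
\begin{equation}\label{free}
\alpha_s(R)\ge\alpha_s(R+[ij])-(6w+2)\eta,\qquad s=3,4 .
\end{equation}

(ii) For independent fair bits $x,y,z$, consider the dyadic and triadic triples of James and Crutchfield \cite{JC},
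\begin{equation}\label{triples}
\big((x,y),\,(y,z),\,(z,x)\big)\qquad\text{and}\qquad\big((z,x),\,(z,y),\,(z,x\oplus y)\big).
\end{equation}
In both, each member has entropy $2$ and any two or three members have entropy $3$. In the second, all members hold $z$. Now let $A_1,A_2,A_3$ be disjoint nonempty sets of blocks, and suppose that a sum of bits includes $[A_1A_2]+[A_2A_3]+[A_1A_3]$. These three bits form the first triple. Exchanging it for the second leaves the entropy function, and hence the profile, unchanged. By the law, replacing the three bits by the single bit $[A_1A_2A_3]$ cannot raise any $\alpha_s$.

We apply these observations to
\begin{equation}
R=[134]+[124]+2[123],\qquad \alpha_2(R)+\alpha_3(R)+\alpha_4(R)=12 .
\end{equation}
Eq.\ (\ref{alpha2}) gives $\alpha_2(R)\ge8-8\eta$.

Making block 4 constant shows that $R+[23]$ matches $[13]+[12]+[23]+2[123]$, which (ii) replaces by $3[123]$. With Eq.\ (\ref{free}),
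\begin{equation}
\alpha_3(R)\ge\alpha_3(3[123])-26\eta\ge3-35\eta .
\end{equation}

Next apply (ii) to $R+[24]$ with the sets $\{1,3\},\{2\},\{4\}$. The result is $R'=[1234]+[124]+[123]$, which has three bits. Apply (ii) to $R'+[34]$ with the sets $\{1,2\},\{3\},\{4\}$. The result is $2[1234]$. Using Eq.\ (\ref{free}) at each stage,
\begin{equation}
\alpha_4(R)\ge\alpha_4(R')-26\eta\ge\alpha_4(2[1234])-46\eta\ge2-54\eta .
\end{equation}
The three bounds add to $12\ge13-97\eta$. Therefore $\eta\ge1/97$, as claimed.

The best worst-case displaced fraction for these profiles thus lies between $1/97$ and $1/e$. There are two further consequences. First, a monotonic profile that has $Q(1)=H$, satisfies the sum rule, and vanishes for $k>m$ must give a crystal of $m$ components its exact rectangle. The tail of the sampled profile beyond the size of the system therefore cannot be removed while keeping its other properties. Second, the proof uses superposition only for disjoint crystals and constant components. Hence no rule for selecting the partitions of Ref.\ \cite{SB} from the entropies of each system can both obey the law and give the original profile for all such combinations.

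\subsection{Linear Systems}

Observation (ii) is the only step that uses the restriction to entropies. For linear systems, which include every system in the proof, the obstruction disappears if more structure is used.

In a linear system, a uniformly random vector over a field $\mathbb F_q$ is drawn, and component $i$ records the values of a space $U_i$ of linear forms. Then $h(S)=\log q\cdot\dim\sum_{i\in S}U_i$. We adapt the generic representation of matroid unions \cite{PW}. Extend the field by indeterminates $\xi_{ij}$, and on the direct sum $Z_0=\bigoplus_iU_i$ define $\Phi_j(v_1,\dots,v_m)=\sum_i\xi_{ij}v_i$. Set
\begin{equation}
Z_k=Z_{k-1}\cap\ker\Phi_k,\qquad Q(k)=\log q\cdot\dim\Phi_k(Z_{k-1}).
\end{equation}
This profile has $Q(1)=H$, is unchanged by relabeling, and satisfies strong superposition, the sum rule and monotonicity. It is exact on crystals, and it obeys the law for environments given by subspaces of the $U_i$.

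\emph{Proof:} The image of $\Phi_1$ is $\sum_iU_i$, so $Q(1)=H$. Relabeling only permutes the indeterminates, and combining independent systems takes direct sums of all the spaces. We have $\dim\Phi_k(Z_{k-1})=\dim Z_{k-1}-\dim Z_k$, and $Z_m=0$ because the $m\times m$ matrix $(\xi_{ij})$ is invertible. This gives the sum rule. The space $\Phi_{k+1}(Z_k)$ lies in $\Phi_{k+1}(Z_{k-1})$, which has the dimension of $\Phi_k(Z_{k-1})$ by exchanging indeterminates. This gives monotonicity. For a crystal of $n$ copies of a space $U$, the map $(\Phi_1,\dots,\Phi_k)$ has rank $\min(k,n)\dim U$, which gives the rectangle. Finally, shrinking the $U_i$ shrinks $Z_{k-1}$ and its image, which gives the law.

\section{Computation Time}\label{time}

Given a means of evaluating $h$, a submodular function can be minimized in strongly polynomial time \cite{Schrijver}. By the result quoted after Eq.\ (\ref{dilworth}), the cluster profile can therefore be computed exactly, by a deterministic algorithm, with polynomially many entropy evaluations and arithmetic operations.

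The sampled profile is an average over exponentially many subsets, but it can be estimated at all scales at once from very few of them.

\emph{For $0<\epsilon\le1/2$, a randomized algorithm produces a non-negative step function $\widehat C$ with $L=\mathcal O(\epsilon^{-1}\log(m/\epsilon))$ steps beyond scale one, which has $\widehat C(1)=H$, satisfies the sum rule exactly, and obeys}
\begin{equation}\label{error}
\E\sum_{k\ge1}\big|\widehat C(k)-C(k)\big|\le5\epsilon\,(\sigma-H).
\end{equation}
\emph{It uses the entropies $H(X_i)$ and $h([i])$ for $i\le m$, and only $\mathcal O(\epsilon^{-2}L\log L)$ others.}

\emph{Proof:} The listed entropies give $I_i=I(X_i;X_{[i-1]})$, and $\sum_iI_i=\sigma-H$. If this is zero the profile is that of the ideal gas. Otherwise, generate a random scale $K$ as follows. Choose $i$ with probability proportional to $I_i$, and choose $\theta,u_1,\dots,u_{i-1}$ independently and uniformly in $(0,1)$. Let $T_k=\{j<i:u_j\le1/k\}$, and let $K$ be the least $k$ with $I(X_i;X_{T_k})<\theta I_i$. This mutual information is non-increasing in $k$, so Eq.\ (\ref{chain}) gives
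\begin{equation}
\Pr(K>k)=\frac{\sigma-F(k)}{\sigma-H}.
\end{equation}
Thus $K$ has the non-increasing distribution $\pi(k)=C(k)/(\sigma-H)$ on $k\ge2$. Also $\Pr(K>k)\le\Pr(T_k\ne\emptyset)\le m/k$.

We use geometrically growing bins, as Birg\'e did for decreasing densities \cite{Birge}. Let $k_0=1$ and $k_{l+1}=k_l+\lceil\epsilon k_l\rceil$, stopping at the first $k_L\ge m/\epsilon$. Since $k_{l+1}\ge(1+\epsilon)k_l$, the number of bins $(k_l,k_{l+1}]$ is as claimed. Binary search finds the bin containing $K$ with $\mathcal O(\log L)$ entropies; a value above $k_L$ is assigned to the last bin. Draw $n=\lceil L/\epsilon^2\rceil$ independent samples, and spread the observed frequency of each bin evenly over it. Multiplying by $\sigma-H$ defines $\widehat C(k)$ for $k\ge2$.

We bound three sources of error, in units of $\sigma-H$. Averaging $\pi$ over a bin of length one changes nothing. A longer bin has length at most $2\epsilon k_l$, so the total error from averaging is at most
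\begin{equation}
2\epsilon\sum_lk_l\big[\pi(k_l+1)-\pi(k_{l+1})\big]\le2\epsilon\sum_{k\ge2}(k-1)\big[\pi(k)-\pi(k+1)\big]=2\epsilon .
\end{equation}
Moving the probability above $k_L$, which is at most $\epsilon$, contributes at most $2\epsilon$. Finally, if the bins have probabilities $\pi_l$, the expected sampling error is at most $\sum_l\sqrt{\pi_l/n}\le\sqrt{L/n}\le\epsilon$. These add to Eq.\ (\ref{error}).

Suppose the distribution is given as a table of $N$ states with their probabilities, and each component has a bounded number of values. Any entropy then takes $\mathcal O(Nm)$ operations, by refining a partition of the rows one component at a time. The $2m$ initial entropies take $\mathcal O(Nm)$ together. For fixed $\epsilon$, the whole estimate takes $\mathcal O(Nm\log m\log\log m)$ operations. By comparison, the pairwise profile takes $\mathcal O(m^2\log m)$ operations after its $m(m-1)/2$ couplings have been found \cite{pairwise}.

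These bounds concern computation from a given distribution. Inferring the entropies of large subsets from limited observations is a separate statistical problem, which any profile with $Q(1)=H$ must face. The pairwise profile keeps its advantage when only pair statistics are reliable.

\section{Conclusion}

A tractable complexity profile need not discard higher-order dependencies, and a profile obeying the multi-scale law of requisite variety need not depend on a choice of partitions. The sampled profile achieves both, together with superposition, the sum rule and monotonicity, and it is extremal among admissible profiles bounded by the entropy. The cluster profile is exact on crystals and hierarchies and obeys the law in integrated form. With superposition and the sum rule, no profile computed from joint entropies has both exact crystals and the law at every scale. Linear systems admit a profile with all of these properties. Whether one exists for arbitrary distributions, using more than their entropies, remains open.

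\end{document}
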